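\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
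\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{Splitting categories via labeled Brauer diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that a separable S-algebra $A$ in a symmetric tensor category has a universal splitting category. We give a short proof, in which separability plays no role. The category is obtained from oriented Brauer diagrams with labels in $A$ by imposing one relation, and the consistency of this relation is checked on two diagrams. We also give a short proof of Snowden's description of Kriz's oscillator category, including the vanishing theorem of Deligne on which it depends. This proof is not restricted to generic parameters.
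\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A central simple algebra becomes a matrix algebra over a larger field. For an Azumaya algebra $A$ in a symmetric tensor category, one can try to enlarge the category instead, by adjoining an object $X$ with $A=\uEnd(X)$. Snowden \cite{Snowden} identified the structure on $A$ that is needed for this, and constructed the universal such enlargement. He then showed that the category found by Kriz \cite{Kriz}, which interpolates the oscillator representations of finite symplectic groups, is an example. The purpose of this paper is to give simpler proofs of both results.

\subsection{Splitting categories}

Let $\fC$ be a Karoubian tensor category. An \defn{S-algebra} in $\fC$ is an algebra $A$ with a functional $\epsilon \colon A \to \bone$ and an invariant $\pi=\pi' \otimes \pi''$ of $A \otimes A$, which behave like the trace on $\uEnd(X)$ and the symmetry of $X \otimes X$ (Definition~\ref{defn:S}). A \defn{splitting category} is a tensor functor $\Phi \colon \fC \to \fD$ with an isomorphism of S-algebras $\Phi(A) \cong \uEnd(X)$.

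\begin{theorem} \label{mainthm}
Every S-algebra in $\fC$ has a universal splitting category.
\end{theorem}

For separable $A$, this is \cite[Theorem~1.1]{Snowden}. We also prove the finer statements of \cite[Theorem~4.3]{Snowden}; see Theorem~\ref{thm:split}. For inseparable $A$, the discussion in \cite[\S 5.4]{Snowden} gives universality only within a restricted class of splitting categories.

Here is the proof in outline. It is easy to adjoin to $\fC$ a rigid $A$-module $X$ with character $\epsilon$: one takes oriented Brauer diagrams with arcs labeled by $A$, multiplies labels along paths, and applies $\epsilon$ to closed loops. We then impose the relation that $\pi$ acts on $X \otimes X$ as the symmetry. This forces $A \to \uEnd(X)$ to be an isomorphism, and the result is universal by construction. The only danger is that the relation might kill some morphisms of $\fC$. But there are just two ways to close up two strands, and they turn the relation into the equations
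\begin{equation} \label{eq:key}
\epsilon(a\pi') \, \epsilon(b\pi'') = \epsilon(ab), \qquad
\epsilon(a \pi' b \pi'') = \epsilon(a) \, \epsilon(b),
\end{equation}
which already hold in any S-algebra.

For comparison, the proof in \cite{Snowden} starts from the modules over all the algebras $A^{\otimes n} \otimes (A^{\mathrm{op}})^{\otimes m}$, and has the following steps:
\begin{enumerate}[(a)]
\item A twisted symmetry is defined on these modules. Its coherence is established using the braid relation for $\pi$ and a second tensor product.
\item A certain object is formally inverted, and then trivialized. The outcome is computed using the Azumaya property of $A$ and Morita theory.
\item The dual of $X$ and the splitting isomorphism are verified by calculation.
\item The universal property is deduced from the split case and functoriality, with the uniqueness part only sketched.
\end{enumerate}
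Our proof of Theorem~\ref{mainthm} needs none of these steps.

\subsection{Kriz's category}

Let $\bF$ be a finite field of odd order, and let $\fC$ be the ultraproduct model of $\uRep(\Sp_t(\bF))$. The twisted group algebras of symplectic spaces give an S-algebra $A$ in $\fC$, and the oscillator representations generate a larger category $\fK$. Put $m=2$ if $-1$ is a square in $\bF$, and $m=4$ otherwise.

\begin{theorem} \label{mainthm2}
The category $\fK$ is the $\bZ/m$-graded version of the universal splitting category of $A$.
\end{theorem}

The precise statement is Theorem~\ref{thm:kriz}. For generic $t$, Kriz identified $\fK$ with the category she had defined by T-algebras, and the theorem is then \cite[Theorem~1.2]{Snowden}, in the form established in \cite[\S 6.5]{Snowden}. Like Snowden, we work with $\fK$ and do not revisit this identification. His proof quotes an unpublished vanishing theorem of Deligne, which is the source of the restriction on $t$. We prove the vanishing directly, for every $t$ that the ultraproduct provides.

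\subsection{Related work}

The closest work is \cite{Snowden}, which contains the only earlier proof that we know of. The definitions of S-algebra and splitting category come from there. So do the argument for Lemma~\ref{lem:recognize}, the idea of reading off properties of $\fD$ from module categories, and the matrix $T$ in \S \ref{ss:period}, which Snowden attributes to Deligne. We reprove whatever we use. Graded extensions of finite braided tensor categories are classified by obstruction theory in \cite{DN}.

Labeled Brauer diagrams are not new. Without labels, they define $\uRep(\GL_t)$ \cite[\S 10]{Deligne}. Labels appear in Kelly and Laplaza's description of free compact closed categories \cite{KL}, and in the oriented Frobenius Brauer categories of \cite{MS} and \cite[\S 5]{SS}. Our category $\fB$ is the same construction for an algebra in an arbitrary tensor category. For a matrix algebra, $\pi$ is the Goldman element and \eqref{eq:key} is the familiar pair of Fierz (or cut-and-join) identities. Our contribution is the observation that one relation turns $\fB$ into the splitting category, and that \eqref{eq:key} is all it takes to control this relation. The proof of Deligne's theorem is in the spirit of Howe's notion of rank; see \cite{GH}.

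\subsection{Outline}

In \S \ref{s:tencat} we fix conventions, and in \S \ref{s:Salg} we record three facts about S-algebras. Theorem~\ref{mainthm} is proved in \S\S \ref{ss:B}--\ref{ss:univ}, using only Propositions~\ref{prop:ids} and~\ref{prop:iso}. The finer statements are proved in \S \ref{ss:complete}, and Theorem~\ref{mainthm2} in \S \ref{s:ultra}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$k$] the field of coefficients
\item[$\Gamma(M)$] the space $\Hom(\bone, M)$ of invariants of $M$
\item[$Y^{\otimes -n}$] the object $(Y^*)^{\otimes n}$, for $Y$ rigid and $n \ge 0$
\item[$\fC^{\bZ}$] the category of finitely supported $\bZ$-graded objects of $\fC$
\item[{$M[n]$}] the object $M$, placed in degree $n$
\end{description}

\section{Tensor categories} \label{s:tencat}

\subsection{General definitions}

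Our terminology follows \cite{Snowden}. Thus \defn{tensor categories} are additive, $k$-linear and symmetric monoidal, and have $\End(\bone)=k$; \defn{tensor functors} are $k$-linear and symmetric monoidal. An object is \defn{rigid} if it has a dual, and a category is rigid if all its objects are. \defn{Pre-Tannakian} means rigid and abelian, with finite dimensional $\Hom$ spaces and objects of finite length. \defn{Semi-simple} means abelian, with every object a finite sum of simple objects. We suppress associativity and unit constraints.

For a rigid object $Y$, the algebra $\uEnd(Y)=Y \otimes Y^*$ has multiplication $\id \otimes \ev \otimes \id$, where $\ev \colon Y^* \otimes Y \to \bone$ is evaluation. Its unit is co-evaluation, and its \defn{trace} is the symmetry followed by $\ev$.

We describe morphisms by formulas in which each variable occurs once, the symmetry being used to put the variables in order. An invariant $e \in \Gamma(A \otimes A)$ is written $e' \otimes e''$. For example, $\epsilon(a\pi' b\pi'')$ denotes the morphism $A \otimes A \to \bone$ that tensors on the right with $\pi$, exchanges the two middle factors, multiplies all four, and applies $\epsilon$.

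\subsection{Algebras}

Algebras are associative and unital. An algebra $A$ is \defn{separable} if its multiplication has a section that is a map of bimodules. The image of $1$ under such a section is an invariant $e \in \Gamma(A \otimes A)$ with
\begin{equation} \label{eq:sep}
ae' \otimes e'' = e' \otimes e''a, \qquad e'e''=1.
\end{equation}
In this case any module $N$ is a summand of the free module $A \otimes N$, via $x \mapsto e' \otimes e''x$.

The next fact is standard Morita theory. It is not needed for Theorem~\ref{mainthm}.

\begin{proposition} \label{prop:morita}
Let $Z$ be a rigid object of a Karoubian tensor category $\fT$, and suppose $Z$ has an endomorphism of trace~$1$. Then $\bone$ is a summand of $Z^* \otimes Z$, the algebra $B=\uEnd(Z)$ is separable, and $P \mapsto Z \otimes P$ is an equivalence $\fT \to \Mod_B(\fT)$.
\end{proposition}

\begin{proof}
The endomorphism amounts to a section $s \colon \bone \to Z^* \otimes Z$ of $\ev$, and $\id \otimes s \otimes \id$ is then a bimodule section of the multiplication of $B$. The functor sends $Z^* \otimes M$ to the free module $B \otimes M$, and on morphisms out of this object it is the composite of the adjunctions
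\[
\Hom(Z^* \otimes M, Q) = \Hom(M, Z \otimes Q) = \Hom_B(B \otimes M, Z \otimes Q).
\]
Every $P$ is a summand of $Z^* \otimes (Z \otimes P)$, so the functor is fully faithful. Every module is a summand of a free one, so it is essentially surjective.
\end{proof}

\section{S-algebras} \label{s:Salg}

\begin{definition}[{\cite[Definition~3.1]{Snowden}}] \label{defn:S}
An \defn{S-algebra} is an algebra $A$, together with $\pi \in \Gamma(A \otimes A)$ and $\epsilon \colon A \to \bone$, satisfying
\[
\text{(S1)} \quad \pi \, (a \otimes b) \, \pi = b \otimes a, \qquad\qquad
\text{(S2)} \quad a\pi' \, \epsilon(b\pi'') = ab.
\]
A \defn{homomorphism} of S-algebras is an algebra homomorphism preserving $\pi$ and $\epsilon$.
\end{definition}

\begin{example}
If $Y$ is rigid then $\uEnd(Y)$ is an S-algebra. Here $\epsilon$ is the trace, and $\pi=\pi_Y$ corresponds to the symmetry under $\Gamma(\uEnd(Y)^{\otimes 2})=\End(Y \otimes Y)$.
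\end{example}

\begin{proposition} \label{prop:ids}
In any S-algebra the equations \eqref{eq:key} hold, and
\[
\pi' \, \epsilon(b\pi'') = b, \qquad \pi' b \pi'' = \epsilon(b) \cdot 1, \qquad \epsilon(ab)=\epsilon(ba).
\]
\end{proposition}

\begin{proof}
Applying (S1) to $1 \otimes 1$ and to $\pi$ gives $\pi^2=1$ and $\pi'' \otimes \pi'=\pi$. Substituting $(a \otimes b)\pi$ for $a \otimes b$ in (S2) therefore gives $a \, \epsilon(b)=a\pi' b\pi''$. In this equation and in (S2), apply $\epsilon$ to get \eqref{eq:key}, and put $a=1$ to get the first two displayed formulas. The third holds because $\epsilon(a\pi')\epsilon(b\pi'')$ is symmetric in $a$ and $b$.
\end{proof}

The following is a form of the well-known fact that maps of Frobenius algebras are invertible.

\begin{proposition} \label{prop:iso}
Any homomorphism $i \colon A \to B$ of S-algebras is an isomorphism.
\end{proposition}

\begin{proof}
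Define $h \colon B \to A$ by $h(b)=\pi_A' \, \epsilon_B(b \, i(\pi_A''))$. Then $h(i(a))=\pi_A' \, \epsilon_A(a\pi_A'')=a$ and $i(h(b))=\pi_B' \, \epsilon_B(b\pi_B'')=b$.
\end{proof}

Separability will enter only through the next statement.

\begin{proposition} \label{prop:sep}
A non-zero separable S-algebra has an invariant $u$ with $\epsilon(u)=1$.
\end{proposition}

\begin{proof}
Let $e$ be as in \eqref{eq:sep}, and put $u=e' \, \epsilon(e'')$. By Proposition~\ref{prop:ids} and \eqref{eq:sep},
\[
1 = e'e'' = \pi' \, \epsilon(\pi''e') \, e'' = \pi' \, \epsilon(e') \, e''\pi'' = \epsilon(e')\epsilon(e'') \cdot 1 = \epsilon(u) \cdot 1.
\]
As $1 \ne 0$ in $\Gamma(A)$, the scalar $\epsilon(u)$ equals~$1$.
\end{proof}

\section{Splitting categories} \label{s:split}

\subsection{Statement of results}

Throughout \S \ref{s:split}, $A$ is an S-algebra in a Karoubian tensor category $\fC$.

\begin{definition}[{\cite[\S 4.1]{Snowden}}]
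A \defn{splitting category} $(\fD, \Phi, X, i)$ consists of a tensor functor $\Phi$ from $\fC$ to a Karoubian tensor category $\fD$, a rigid object $X \in \fD$, and an isomorphism of S-algebras $i \colon \Phi(A) \to \uEnd(X)$. A \defn{morphism} to another splitting category $(\fT, \Psi, Y, j)$ is a tensor functor $\Theta \colon \fD \to \fT$, with a monoidal isomorphism $\alpha \colon \Psi \to \Theta\Phi$ and an isomorphism $\beta \colon Y \to \Theta(X)$ that together carry $j$ to $\Theta(i)$. A splitting category is \defn{universal} if it has a morphism to every splitting category, unique up to isomorphism.
\end{definition}

\begin{theorem} \label{thm:split}
There is a universal splitting category $(\fD, \Phi, X, i)$ for $A$. It has the following properties:
\begin{enumerate}[(a)]
\item It is $\bZ$-graded, $X$ has degree~$1$, and $\Phi \colon \fC \to \fD_0$ is an equivalence. Each object of $\fD_n$ is a summand of $\Phi(M) \otimes X^{\otimes n}$ for some $M \in \fC$.
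\item If $A$ is separable and non-zero, and $A=\uEnd(V)$ as S-algebras for some rigid $V \in \fC$, then $\fD=\fC^{\bZ}$ and $X=V[1]$.
\item Rigidity and $\Hom$-finiteness each pass from $\fC$ to $\fD$. If $A$ is separable, so does each of the properties abelian, semi-simple, and pre-Tannakian.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $A \ne 0$ in (b) is tacit in \cite{Snowden}. If $A=0$ then $X=0$ in every splitting category, and $\fC$ itself is universal.
\end{remark}

\subsection{The category \texorpdfstring{$\fB$}{B}} \label{ss:B}

A \defn{word} is a finite sequence of signs. Given words $v$ and $w$, call the $+$'s of $v$ and the $-$'s of $w$ \defn{tails}, and call the other letters \defn{heads}. A \defn{diagram} $D \colon v \to w$ is a bijection from the tails to the heads, regarded as a set of directed arcs. Let $A^{\otimes D}$ be the tensor product of one copy of $A$ for each arc. We think of it as the object of labelings of the arcs.

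Stack two diagrams $D \colon u \to v$ and $D' \colon v \to w$. At each letter of $v$ one arc ends and another begins, so the arcs link up into paths and closed loops. The paths form a diagram $D'D \colon u \to w$. Define the \defn{contraction}
\[
c \colon A^{\otimes D'} \otimes A^{\otimes D} \to A^{\otimes D'D}
\]
as follows. A path whose successive arcs have labels $a_1, \ldots, a_r$ receives the label $a_r \cdots a_1$. A loop with these labels is removed, and contributes the factor $\epsilon(a_r \cdots a_1)$. This factor does not depend on where the loop is started, because $\epsilon(ab)=\epsilon(ba)$.

The objects of $\fB$ are the pairs $(M,w)$, with $M \in \fC$ and $w$ a word, and
\[
\Hom_{\fB}((M,v), (N,w)) = \bigoplus_{D \colon v \to w} \Hom_{\fC}(M, N \otimes A^{\otimes D}).
\]
Write $[f,D]$ for an element $f$ of the summand indexed by $D$. We define $[g,D'] \circ [f,D]$ to be $[h, D'D]$, where $h$ is the composite
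\[
M \xrightarrow{\ f\ } N \otimes A^{\otimes D}
\xrightarrow{\ g \otimes \id\ } P \otimes A^{\otimes D'} \otimes A^{\otimes D}
\xrightarrow{\ \id \otimes c\ } P \otimes A^{\otimes D'D}.
\]
This is associative: either way of contracting a stack of three diagrams multiplies the labels along each path of the stack, and applies $\epsilon$ to the product around each loop.

The tensor product places diagrams side by side:
\[
(M,v) \otimes (N,w) = (M \otimes N, vw), \qquad [f,D] \otimes [f',D'] = [f \otimes f', D \sqcup D'],
\]
where the copies of $A$ in the target of $f \otimes f'$ are moved to the right. It is a bifunctor, since $c$ treats each path and loop separately. Call a diagram \defn{plain} if all its arcs are labeled~$1$. The identities and symmetries of $\fB$ are those of $\fC$, paired with the plain identity and crossing diagrams. Composing with a plain permutation diagram merely renames the endpoints of arcs, so the unit laws, the naturality of the symmetry, and the symmetry axioms follow from those in $\fC$. Thus $\fB$ is a $k$-linear symmetric monoidal category.

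The only diagram from the empty word to itself is the empty one. Hence $M \mapsto (M, \varnothing)$ identifies $\fC$ with a full monoidal subcategory of $\fB$. The object $X=(\bone,+)$ has dual $(\bone,-)$, with the plain cup $\varnothing \to {+}{-}$ and the plain cap ${-}{+} \to \varnothing$ as co-evaluation and evaluation. Put
\[
i = [\id_A, \text{cup}] \colon A \to X \otimes X^* = \uEnd(X),
\]
so that $i(a)$ is the cup labeled $a$. The cup labeled $1$ is the unit of $\uEnd(X)$. Joining the cups labeled $a$ and $b$ by a cap gives the cup labeled $ab$. Closing up the cup labeled $a$ gives $\epsilon(a)$. In other words, $i$ is an algebra homomorphism that preserves $\epsilon$.

\subsection{The category \texorpdfstring{$\fD$}{D}} \label{ss:D}

We now force $i$ to preserve $\pi$. Put
\[
\delta = (i \otimes i)(\pi) - \pi_X \colon \bone \to \uEnd(X)^{\otimes 2},
\]
and for objects $P$ and $Q$ of $\fB$ put
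\[
\cI(P,Q) = \{\, g \circ (\id_P \otimes \delta) \mid g \colon P \otimes \uEnd(X)^{\otimes 2} \to Q \,\}.
\]
These subspaces form a tensor ideal containing $\delta$. Indeed, they are visibly stable under post-composition and under tensoring on the left. They are stable under pre-composition since $(\id \otimes \delta) \circ h=(h \otimes \id) \circ (\id \otimes \delta)$, and hence, by the symmetry, under tensoring on the right. The following lemma is the heart of the proof.

\begin{lemma} \label{lem:key}
We have $\cI(M,N)=0$ for all $M, N \in \fC$.
\end{lemma}

\begin{proof}
We have $\uEnd(X)^{\otimes 2}=(\bone, {+}{-}{+}{-})$; number these letters $1, \ldots, 4$. The morphism $(i \otimes i)(\pi)$ has arcs $2 \to 1$ and $4 \to 3$, labeled $\pi'$ and $\pi''$. The morphism $\pi_X$ has plain arcs $2 \to 3$ and $4 \to 1$.

It is enough to consider $g=[f,D]$, where $f \colon M \to N \otimes A \otimes A$ and $D$ is one of the two diagrams ${+}{-}{+}{-} \to \varnothing$. Composing $g$ with either term of $\id_M \otimes \delta$ gives $(\id_N \otimes \kappa) \circ f$, where $\kappa \colon A \otimes A \to \bone$ is found by following the loops:
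\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
D & \kappa \text{ for } (i \otimes i)(\pi) & \kappa \text{ for } \pi_X \\ \hline
1 \xrightarrow{a} 2, \quad 3 \xrightarrow{b} 4 & \epsilon(a\pi') \, \epsilon(b\pi'') & \epsilon(ab) \\
1 \xrightarrow{a} 4, \quad 3 \xrightarrow{b} 2 & \epsilon(a\pi' b\pi'') & \epsilon(a) \, \epsilon(b)
\end{array}
\]
By \eqref{eq:key}, the two entries in each row agree. Thus $g \circ (\id_M \otimes \delta)=0$.
\end{proof}

Let $\fD$ be the additive Karoubi envelope of $\fB/\cI$. By the lemma, the natural functor $\Phi \colon \fC \to \fD$ is fully faithful. In particular $\End_{\fD}(\bone)=k$, and so $\fD$ is a tensor category. In $\fD$, the map $i$ is a homomorphism of S-algebras, and therefore an isomorphism (Proposition~\ref{prop:iso}). Hence $(\fD, \Phi, X, i)$ is a splitting category.

\subsection{Universality} \label{ss:univ}

Let $(\fT, \Psi, Y, j)$ be any splitting category. For a word $w$, let $Y^w$ be the tensor product with a factor $Y$ for each $+$ and a factor $Y^*$ for each $-$. Then $\uHom(Y^v, Y^w)=Y^w \otimes (Y^v)^*$ has a factor $Y$ for each head and a factor $Y^*$ for each tail. A diagram $D \colon v \to w$ pairs off these factors, and so identifies this object with $\uEnd(Y)^{\otimes D}$. In this way $j$ yields a map $j_D \colon \Psi(A)^{\otimes D} \otimes Y^v \to Y^w$. Put
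\[
\Theta(M,w) = \Psi(M) \otimes Y^w, \qquad
\Theta[f,D] = (\id \otimes j_D) \circ (\Psi(f) \otimes \id).
\]
The composition map
\[
\uHom(Y^v, Y^w) \otimes \uHom(Y^u, Y^v) \to \uHom(Y^u, Y^w)
\]
performs one evaluation at each letter of $v$, that is, wherever one arc meets the next. In $\uEnd(Y)$, a chain of such evaluations is by definition a product, and a closed chain is the trace of a product. Since $j$ preserves products and $\epsilon$, it follows that $\Theta$ preserves composition. Since $j(1)=1$, the plain identities, crossings, cup and cap go to the identities, symmetries, co-evaluation and evaluation. Finally, $j_{D \sqcup D'}$ is $j_D \otimes j_{D'}$, up to the order of the factors.

Thus $\Theta \colon \fB \to \fT$ is a $k$-linear symmetric monoidal functor. It extends $\Psi$ and takes $(X,i)$ to $(Y,j)$. As $j$ preserves $\pi$, we have $\Theta(\delta)=0$. Therefore $\Theta$ factors through $\fB/\cI$, and extends to the envelope $\fD$. This is the required morphism.

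Now let $(\Theta', \alpha, \beta)$ be a second morphism. Define isomorphisms $\theta_P \colon \Theta(P) \to \Theta'(P)$, for $P \in \fB$, by taking $\alpha$ on $\fC$, $\beta$ on $X$, the inverse transpose of $\beta$ on $X^*$, and tensor products of these in general. Then $\theta$ is monoidal, and is natural with respect to the morphisms of $\fC$, the symmetries, the cup and the cap. It is natural with respect to $i$ because $\alpha$ and $\beta$ carry $j$ to $\Theta'(i)$. But these morphisms generate $\fB$: one obtains $[f,D]$ by applying $f$, then applying $i$ to each copy of $A$, and then splicing each of the resulting cups into its arc with a plain diagram; and a plain diagram is built from symmetries, cups and caps. So $\theta$ is natural on $\fB$. It extends to the envelope $\fD$, where it is an isomorphism between the two morphisms. This proves Theorem~\ref{mainthm}. \qed

\subsection{Completion of proof} \label{ss:complete}

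It remains to prove statements (a)--(c) of Theorem~\ref{thm:split}. We omit $\Phi$ from the notation.

\begin{proof}[Proof of (a)]
Define the degree of $(M,w)$ to be the sum of the signs in $w$. There are no diagrams between words of different degrees, so $\fD$ is $\bZ$-graded. Since $X \otimes X^* \cong A$ in $\fD$, an object $(M,w)$ of degree $n$ is isomorphic to $(M \otimes A^{\otimes r}) \otimes X^{\otimes n}$ for some $r$. This gives the description of the objects of $\fD_n$. Taking $n=0$, and recalling that $\fC$ is Karoubian and $\Phi$ is fully faithful, we get $\fC \simeq \fD_0$.
\end{proof}

For $P \in \fD_n$ and $M \in \fC$, duality gives
\begin{equation} \label{eq:hom}
\Hom_{\fD}(P, M \otimes X^{\otimes n}) = \Hom_{\fD_0}(P \otimes X^{\otimes -n}, M).
\end{equation}
This lets us recognize $\fD$, as in \cite[Corollary~4.5]{Snowden}. Note that if a rigid object $Y$ has an endomorphism of trace~$1$, then so does $Y^{\otimes n}$ for every $n \in \bZ$, by taking tensor powers and transposes.

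\begin{lemma} \label{lem:recognize}
Let $(\fT, \Psi, Y, j)$ be a $\bZ$-graded splitting category. Suppose that $\Psi$ is an equivalence onto $\fT_0$, and that $Y$ lies in $\fT_1$ and has an endomorphism of trace~$1$. Then $\fT$ is universal.
\end{lemma}

\begin{proof}
The functor $\Theta \colon \fD \to \fT$ preserves degrees and is an equivalence in degree~$0$. By (a), \eqref{eq:hom}, and the same adjunction in $\fT$, it is fully faithful. It is essentially surjective because any $Q \in \fT_n$ is a summand of $(Q \otimes Y^{\otimes -n}) \otimes Y^{\otimes n}$.
\end{proof}

\begin{proof}[Proof of (b)]
By Proposition~\ref{prop:sep}, $V$ has an endomorphism of trace~$1$. Apply the lemma to $\fT=\fC^{\bZ}$ and $Y=V[1]$.
\end{proof}

\begin{proof}[Proof of (c)]
Rigidity passes to $\fD$ by (a), since tensor products, sums and summands of rigid objects of $\fD$ are rigid. $\Hom$-finiteness passes to $\fD$ by (a) and \eqref{eq:hom}.

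Suppose $A$ is separable. We may assume $A \ne 0$, as otherwise $\fD=\fC$. By Proposition~\ref{prop:sep}, $X$ has an endomorphism of trace~$1$. Proposition~\ref{prop:morita}, applied to $Z=X^{\otimes -n}$, then identifies $\fD_n$ with $\Mod_B(\fC)$, where $B=\uEnd(Z)$ is a rigid separable algebra in $\fD_0=\fC$. If $\fC$ is abelian then $B \otimes -$ is exact, having adjoints on both sides. So $\Mod_B(\fC)$ is abelian, and its forgetful functor to $\fC$ is exact and faithful; in particular, finite length is inherited. This settles the abelian and pre-Tannakian cases. If $\fC$ is semi-simple then free $B$-modules are projective. Hence all $B$-modules are projective, and $\Mod_B(\fC)$ is semi-simple.
\end{proof}

\section{Interpolation via ultraproducts} \label{s:ultra}

\subsection{Set-up}

We work in the setting of \cite[\S 6.1]{Snowden}. Let $\bF$ be a field with $q$ elements, of odd characteristic $p$, and let $\nu$ run over a set with a non-principal ultrafilter. Let $E_\nu$ be a symplectic space over $\bF$ whose dimension $d_\nu$ is finite and tends to infinity along the ultrafilter. Let $k_\nu$ be an algebraically closed field of characteristic $\ne p$, and let $\psi \colon \bF \to k_\nu^{\times}$ be a non-trivial additive character. We assume that the ultraproduct $k$ of the $k_\nu$ has characteristic~$0$. Let $\tilde{\fC}$ be the ultraproduct of the categories of finite dimensional representations of $\Sp(E_\nu)$ over $k_\nu$.

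Let $A_\nu$ be the permutation representation $k_\nu[E_\nu]$, equipped with
\[
[x][y]=\psi(\langle x,y \rangle)[x+y], \qquad
\epsilon([x])=q^{d_\nu/2}\delta_{x,0}, \qquad
\pi=q^{-d_\nu/2} \sum_x [x] \otimes [-x].
\]
We need two standard facts about the oscillator representation $W_\nu$ of $\Sp(E_\nu)$.
\begin{enumerate}[(W1)]
\item There is an equivariant algebra isomorphism $A_\nu \cong \uEnd(W_\nu)$.
\item Let $e \in E_\nu$ be non-zero, and write $W_\nu=\bigoplus_{\xi \in \bF} W_\nu(\xi)$, where $[se]$ acts on $W_\nu(\xi)$ by $\psi(s\xi)$ for all $s \in \bF$. For $b \in \bF$, the transvection $x \mapsto x+b\langle e,x \rangle e$ acts on $W_\nu(\xi)$ by the scalar $\psi(b\xi^2/4)$.
\end{enumerate}
The first is the defining property of $W_\nu$, and the second is the formula for the Siegel unipotent radical in the Schr\"odinger model, written in our normalization; see \cite{Gerardin} or \cite[\S 2.3]{GH}. The matrices of this model have entries in $\bZ[1/p, \zeta_p]$, so it makes sense over $k_\nu$.

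The isomorphism in (W1) is one of S-algebras. Indeed, if $x \ne 0$ then $[x]$ is conjugate to $\zeta[x]$ for some scalar $\zeta \ne 1$, and so has trace zero. Thus $\epsilon$ is the trace. Since the trace form is non-degenerate, only one element $\pi$ satisfies $\pi' \epsilon(b\pi'')=b$, and the displayed one does.

Let $A$ and $W$ be the resulting objects of $\tilde{\fC}$. We have $A=\uEnd(W)$, and the dimension $t$ of $A$ is non-zero. For $n \in \bZ$, let $\fK_n \subset \tilde{\fC}$ be the full subcategory of subquotients of finite sums of the objects $W^{\otimes n} \otimes A^{\otimes r}$, with $r \ge 0$. As $W \otimes W^*=A$, we have
\[
\fK_a \otimes \fK_b \subset \fK_{a+b}, \qquad \fK_a^*=\fK_{-a}.
\]
The category $\fC=\fK_0$ is the ultraproduct model of $\uRep(\Sp_t(\bF))$; see \cite{HS} for its structure. Let $\fK \subset \tilde{\fC}$ be the full subcategory of finite sums of objects of the $\fK_n$. This is the ultraproduct model of Kriz's category, denoted $\fD'$ in \cite[\S 6.5]{Snowden}.

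\subsection{The grading} \label{ss:period}

Put $h=1$ if $-1$ is a square in $\bF$ and $h=2$ otherwise, so that $m=2h$. Choose an $h \times h$ matrix $T$ over $\bF$ with $T^{\top}T=-1$. For example, take $T=\sqrt{-1}$ if $h=1$, and $T=\left(\begin{smallmatrix} a & b \\ -b & a \end{smallmatrix}\right)$ with $a^2+b^2=-1$ if $h=2$. Then $T$ negates the symplectic form on $E_\nu^{\oplus h}$, so $\sigma[x]=[Tx]$ defines an anti-automorphism of $U=A^{\otimes h}$. We make $U$ into an $A^{\otimes m}$-module by $(a \otimes b)u=au\sigma(b)$.

Now $U_\nu$ has the same dimension as $W_\nu^{\otimes m}$, the simple module of the matrix algebra $A_\nu^{\otimes m}$. So the module maps between them form a line, spanned by an isomorphism. The group $\Sp(E_\nu)$ is perfect for $d_\nu \ge 4$, and then acts trivially on this line. We obtain an $A^{\otimes m}$-linear isomorphism
\[
\phi \colon U \to W^{\otimes m}
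\]
in $\tilde{\fC}$. In particular, $A^{\otimes m}=\uEnd(U)$. Since $\bone$ is a subobject of $U$, it lies in $\fK_m$, and dually in $\fK_{-m}$. Hence $\fK_n$ depends only on $n$ modulo $m$.

For generic $t$, the next result is due to Deligne; see \cite[\S 6.5]{Snowden}.

\begin{proposition} \label{prop:orth}
If $P \in \fK_a$ and $Q \in \fK_b$ with $a \not\equiv b \pmod{m}$, then $\Hom(P,Q)=0$. Thus $\fK$ is $\bZ/m$-graded.
\end{proposition}

\begin{proof}
We must show that $P^* \otimes Q$ has no non-zero invariants. This object or its dual lies in $\fK_n$ for some $1 \le n \le h$. As $\bone \subset A$, it is then a subquotient of a sum of copies of $W^{\otimes n} \otimes A^{\otimes r}$, for a single $r$. Choose a non-degenerate subspace $E' \subset E_\nu$ of dimension $2r+2$, and put $H=\Sp(E') \subset \Sp(E_\nu)$. The order of $H$ does not depend on $\nu$, so it is invertible in almost all $k_\nu$. By Maschke's theorem, it suffices to show that $W_\nu^{\otimes n} \otimes A_\nu^{\otimes r}$ has no non-zero $H$-invariants.

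Let $\sum_{x \in E_\nu^r} w_x \otimes [x]$ be an $H$-invariant, and fix $x$. The vectors in $E'$ orthogonal to all entries of $x$ form a space of dimension at least $r+2$, which is too large to be isotropic. It therefore contains vectors $e$ and $f$ with $\psi(2\langle e,f \rangle) \ne 1$. The transvections along $e$ lie in $H$ and fix $x$, so they fix $w_x$. By (W2), $w_x$ lies in the sum of the spaces $W_\nu(\xi_1) \otimes \cdots \otimes W_\nu(\xi_n)$ with $\xi_1^2+\cdots+\xi_n^2=0$. Since $n \le h$, this equation has only the zero solution. Thus $[e]$, acting on the first tensor factor, fixes $w_x$. For the same reason, so does $[f]$. But $[e][f]=\psi(2\langle e,f \rangle)[f][e]$, and so $w_x=0$.
\end{proof}

\subsection{Comparison with Kriz's category}

An \defn{$m$-splitting category} is a splitting category $(\fT, \Psi, Y, j)$ with a $\Psi(A)^{\otimes m}$-linear isomorphism $\phi' \colon \Psi(U) \to Y^{\otimes m}$; morphisms are required to respect these isomorphisms. This is the notion of \cite[\S 5.6]{Snowden}, where the linearity is tacit.

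\begin{theorem} \label{thm:kriz}
Let $\fD \subset \tilde{\fC}^{\bZ}$ consist of the graded objects whose degree $n$ part lies in $\fK_n$ for all $n$.
\begin{enumerate}[(a)]
\item The category $\fD$, with $X=W[1]$, is the universal splitting category of $A$.
\item The category $\fK$, with $W$ and $\phi$, is the universal $m$-splitting category of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) As $W$ has non-zero dimension, Lemma~\ref{lem:recognize} applies.

(b) Let $F \colon \fD \to \fK$ forget the grading, and put $L=\bone[m] \in \fD$, so that $\phi$ identifies $U \otimes L$ with $X^{\otimes m}$. Given an $m$-splitting category as above, let $\Theta \colon \fD \to \fT$ be the functor provided by (a). Then $\phi'$ is an isomorphism $\Psi(U) \to \Psi(U) \otimes \Theta(L)$ of $\uEnd(\Psi(U))$-modules. As $U$ has non-zero dimension, Proposition~\ref{prop:morita} shows that $\phi'=\id \otimes \lambda$ for a unique isomorphism $\lambda \colon \bone \to \Theta(L)$.

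For $P \in \fK_n$ we have $P[n+m]=P[n] \otimes L$, so $\lambda$ gives isomorphisms
\begin{equation} \label{eq:chain}
\cdots \to \Theta(P[n-m]) \to \Theta(P[n]) \to \Theta(P[n+m]) \to \cdots.
\end{equation}
These are natural in $P$. They are compatible with tensor products in each variable, since the symmetry moving $L$ past an object of $\fD$ is the identity on underlying objects. Let $\bar{\Theta}(P)$ be the common value of the terms in \eqref{eq:chain}. By Proposition~\ref{prop:orth}, this defines a tensor functor $\bar{\Theta} \colon \fK \to \fT$. We have $\bar{\Theta}F \cong \Theta$ and $\bar{\Theta}(\phi)=\phi'$, so $\bar{\Theta}$ is a morphism of $m$-splitting categories.

If $\Xi$ is another such morphism, then (a) gives an isomorphism $\Theta \to \Xi F$. Since $\Xi$ takes $\phi$ to $\phi'$, the uniqueness of $\lambda$ shows that this isomorphism carries $\lambda$ to the identity of $\Xi F(L)=\bone$. It is therefore compatible with \eqref{eq:chain}, and descends to an isomorphism $\bar{\Theta} \to \Xi$.
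\end{proof}

\end{document}
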